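\documentclass[letterpaper,oneside,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of the threshold classification]{A short proof of the threshold classification for cubic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pair of coupled focusing cubic Schr\"odinger equations on $\R^3$, Campos and Pastor constructed special solutions at the mass-energy level of the ground states and classified the dynamics at that level. We give a short proof of both results, valid for every coupling constant $\beta>0$. The main point is that, along a non-scattering solution with low kinetic energy, one fixed two-particle virial functional $Z$ satisfies $Z'\gtrsim\delta\gtrsim|Z|$ at all positive times, where $\delta$ is the gap in kinetic energy. Exponential convergence to a standing wave follows. A single contraction for the time-one map then gives both existence and uniqueness of the special solutions. The proof uses no profile decomposition, no scattering theorem below the threshold, no modulation equations and no approximate solutions.
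\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the coupled nonlinear Schr\"odinger equations
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu_1+\Delta u_1+(|u_1|^2+\beta|u_2|^2)u_1=0,\\
i\partial_tu_2+\Delta u_2+(|u_2|^2+\beta|u_1|^2)u_2=0,
\end{cases}
\end{equation}
for $u=(u_1,u_2):\R^3\times\R\to\C^2$, with $\beta>0$. Systems of this type model the interaction of two optical pulses \cite{Ag}. We abbreviate \eqref{nls} as $i\partial_tu+\Delta u+g(u)=0$, where $4g$ is the gradient on $\C^2\simeq\R^4$ of
\[
F(z)=|z_1|^4+2\beta|z_1z_2|^2+|z_2|^4.
\]

Each $u_0\in H:=H^1(\R^3;\C^2)$ generates a unique maximal solution $u\in C((-T_*,T^*);H)$, whose norm tends to infinity at any finite endpoint \cite[Chapter 4]{Caz}. The solution \emph{scatters forward} if $T^*=\infty$ and $e^{-it\Delta}u(t)$ has a limit in $H$ as $t\to+\infty$. Backward scattering is defined likewise. Put
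\[
M(f)=\int|f|^2,\qquad K(f)=\int|\nabla f|^2,\qquad P(f)=\int F(f),\qquad E=\tfrac12K-\tfrac14P.
\]
The mass $M$ and the energy $E$ are conserved. By the \emph{symmetries} of \eqref{nls} we mean the scalings $\lambda u(\lambda x,\lambda^2t)$, translations in space and time, constant phase rotations of each component, and the time reversal $\bar u(x,-t)$.

If $Q\in H\setminus\{0\}$ solves $\Delta Q-Q+g(Q)=0$, then $e^{it}Q$ is a standing wave. Such a $Q$ is a \emph{ground state} if it has the least action $I=E+\frac12M$ among these solutions. Let $\cO$ be the set of ground states, and $\cG$ the subset of those which are radial with nonnegative components. By Lemma \ref{lem:GN} below, every ground state is a translated and phase-rotated element of $\cG$. The set $\cG$ has two elements if $\beta<1$, a continuum if $\beta=1$, and one if $\beta>1$. The ratios
\[
\mathcal{ME}(f)=\frac{M(f)E(f)}{M(Q)E(Q)},\qquad \mathcal{MK}(f)=\frac{M(f)K(f)}{M(Q)K(Q)}
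\]
are scale invariant and do not depend on $Q\in\cO$.

The region $\mathcal{ME}<1$ was treated by Pastor \cite{Pa} and Farah and Pastor \cite{FP}; see \cite{MT} for more general systems. There, solutions with $\mathcal{MK}<1$ scatter, and radial or finite-variance solutions with $\mathcal{MK}>1$ blow up. At the threshold $\mathcal{ME}=1$, Campos and Pastor \cite[Theorems 1.1 and 1.2]{CP} proved the following two theorems for $\beta\neq1$.

\begin{teo}[Special solutions]\label{thm:special}
Let $\beta>0$ and $Q\in\cG$. System \eqref{nls} has radial solutions $Q^+$ and $Q^-$ with the following properties.
\begin{itemize}
\item[(i)] Both have the mass and the energy of $Q$, both exist for all $t\ge0$, and for some $C,e_0>0$,
\[
\|Q^\pm(t)-e^{it}Q\|_{H}\le Ce^{-e_0t},\qquad t\ge0.
\]
\item[(ii)] $K(Q^+(0))>K(Q)$, and $Q^+$ blows up in finite negative time.
\item[(iii)] $K(Q^-(0))<K(Q)$, and $Q^-$ is global and scatters backward.
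\end{itemize}
\end{teo}

\begin{teo}[Classification]\label{thm:class}
Let $\beta>0$, and let $u$ be a solution of \eqref{nls} with $\mathcal{ME}(u_0)=1$.
\begin{itemize}
\item[(i)] If $\mathcal{MK}(u_0)<1$, then $u$ is global. It scatters in both time directions, or it equals $Q^-$ up to the symmetries, for some $Q\in\cG$.
\item[(ii)] If $\mathcal{MK}(u_0)=1$, then $u$ equals $e^{it}Q$ up to the symmetries, for some $Q\in\cG$.
\item[(iii)] If $\mathcal{MK}(u_0)>1$, and $u_0$ is radial or $|x|u_0\in L^2$, then $u$ blows up in finite time in both directions, or it equals $Q^+$ up to the symmetries, for some $Q\in\cG$.
\end{itemize}
\end{teo}

The proof in \cite{CP} adapts the scheme that Duyckaerts and Merle \cite{DM} and Duyckaerts and Roudenko \cite{DR} developed for scalar equations; see also \cite{CFR}. When $\mathcal{MK}<1$, that scheme uses scattering below the threshold and a profile decomposition to show that a non-scattering orbit is precompact modulo a translation $x(t)$. One then proves $x(t)=o(t)$, bounds $x(t)$ with the help of modulation theory, and finally obtains decay from a localized virial identity. The special solutions are built from approximate solutions of arbitrarily high order, and their uniqueness comes from a separate iteration on decay rates.

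Our purpose is to give a simpler proof, which also covers $\beta=1$. Normalize $M(u)=M(Q)$ and let $\delta=|K(u)-K(Q)|$. There are three changes.
\begin{enumerate}
\item We replace compactness of the orbit by a much weaker property with an elementary proof: a bounded solution which does not scatter forward has $\inf_{t\ge0}\|u(t)\|_{L^4}>0$. When $\mathcal{MK}<1$, this is enough to choose a two-particle virial functional $Z$ with
\[
Z'(t)\gtrsim\delta(t)\gtrsim|Z(t)|\qquad\text{for every }t\ge0
\]
(Proposition \ref{prop:key}). Since $Z$ is bounded, $\int_t^\infty\delta$ decays exponentially. The functional is translation invariant, so there is no center to track.
\item We pass from decay of $\delta$ to convergence of $u$ by comparing nearby ground states at times at most two units apart. They form a Cauchy sequence. This replaces modulation theory, and it does not matter how many ground states there are.
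\item We solve one fixed point problem for the time-one map. It gives $Q^\pm$ and their uniqueness together.
\end{enumerate}
Besides the local theory, Strichartz estimates and standard inequalities, we quote only the classical properties of the scalar ground state listed in Section \ref{sec:prelim}. In particular we do not use the scalar threshold theorem.

Several ingredients come from earlier work. The plan of proving exponential convergence and then uniqueness, the comparison with the standing wave in Lemma \ref{lem:local}, and the virial argument for $\mathcal{MK}>1$ are those of \cite{DM,DR,CP}. Lemma \ref{lem:mom} is a form of an inequality of Banica \cite{Ba}. Two-particle functionals originate in \cite{CKSTT}. The closest precedent for ours is that of Dodson and Murphy \cite{DoMu}, who averaged logarithmically over scales to prove scattering strictly below the threshold without concentration-compactness. The reduction from $u$ to $|u|$ in such estimates appears in Su and Zhao \cite{SZ2}, building on \cite{PV}. Interaction estimates have been used at the energy-critical threshold in \cite{SZ1,CW}, together with compactness and modulation. Our scattering criterion is a variant of the argument of Ginibre and Velo \cite{GV} and of the criterion in \cite{DoMu}. The fixed point problem is the Lyapunov--Perron method, which Yang, Zeng and Zhang \cite{YZZ} applied to a threshold problem. What we have not seen elsewhere is the monotonicity in (1), valid at every time and without compactness of the orbit.

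Section \ref{sec:prelim} fixes notation and identifies the ground states. Section \ref{sec:lin} treats the linearized equation. Sections \ref{sec:var} and \ref{sec:conv} turn smallness and decay of $\delta$ into closeness and convergence to a ground state. The special solutions are constructed in Section \ref{sec:special}, and the virial arguments occupy Section \ref{sec:virial}. Section \ref{sec:end} proves uniqueness and concludes.

\section{Notation and preliminaries}\label{sec:prelim}

We regard $H$ as a real Hilbert space with norm $\|\cdot\|$. We write $\|\cdot\|_r$ for the $L^r(\R^3)$ norm and $\langle f,h\rangle=\Re\int\bar f\cdot h$, and we apply $M$ and $K$ to scalar functions too. Repeated spatial indices are summed. In statements about a given solution, implicit constants may depend on that solution.

We use the dispersive estimate $\|e^{it\Delta}f\|_r\lesssim|t|^{3/r-3/2}\|f\|_{r'}$ for $2\le r\le\infty$, and the Strichartz estimate
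\begin{equation}\label{str}
\|u\|_{L^\infty_JH^1}+\|u\|_{L^{8/3}_JW^{1,4}}\lesssim\|u(t_0)\|+\|(i\partial_t+\Delta)u\|_{L^{8/5}_JW^{1,4/3}}
\end{equation}
on any interval $J\ni t_0$; see \cite[Chapter 2]{Caz}. Summing $\int_\Omega|f|^4\lesssim\|f\|_{L^2(\Omega)}\|f\|_{H^1(\Omega)}^3$ over a tiling by unit cubes $\Omega$ gives
\begin{equation}\label{cube}
\|f\|_4^4\lesssim\|f\|^3\,\sup_\Omega\|f\|_{L^2(\Omega)}.
\end{equation}

Let $\varphi\in H^1(\R^3)$ be the positive radial solution of $\Delta\varphi-\varphi+\varphi^3=0$, and let $L_\gamma=1-\Delta-\gamma\varphi^2$, acting on real functions. The following facts are classical \cite{We1,We2,Kw}.
\begin{itemize}
\item[(A)] The function $\varphi$ is unique and smooth, and decays exponentially with its derivatives. It satisfies $K(\varphi)=3M(\varphi)$ and $\|\varphi\|_4^4=4M(\varphi)$. The nonnegative maximizers of $\|w\|_4^4M(w)^{-1/2}K(w)^{-3/2}$ on $H^1\setminus\{0\}$ are the functions $a\varphi(b(\cdot-x_0))$ with $a,b>0$.
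\item[(B)] $L_1\ge0$, $\ker L_1=\R\varphi$, and $\ker L_3=\operatorname{span}\{\partial_1\varphi,\partial_2\varphi,\partial_3\varphi\}$.
\end{itemize}

For $f\in H$ put
\[
\rho=|f|^2,\qquad p=\Im(\bar f\cdot\nabla f),\qquad q=p/|f|,
\]
with $q=0$ where $f=0$. Since $\bar f\cdot\nabla f=|f|(\nabla|f|+iq)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dia}
|\nabla f|^2\ge\big|\nabla|f|\big|^2+|q|^2.
\end{equation}

Writing $F(z)=|z|^4+2(\beta-1)|z_1z_2|^2$, we see that the maximum of $F$ on the unit sphere is $\kappa=\max\{1,(1+\beta)/2\}$. The set $\Sigma$ where it is attained is given by $z_1z_2=0$ if $\beta<1$, is the whole sphere if $\beta=1$, and is given by $|z_1|=|z_2|$ if $\beta>1$. Put $m=M(\varphi)/\kappa$. The next lemma is known; compare \cite{Co,MT}.

\begin{lemma}\label{lem:GN}
Every $f\in H$ satisfies
\begin{equation}\label{GN}
P(f)\le\kappa\|f\|_4^4\le4m\Big(\frac{M(f)}m\Big)^{1/2}\Big(\frac{K(|f|)}{3m}\Big)^{3/2}.
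\end{equation}
Moreover,
\begin{equation}\label{O}
\cO=\{f:(M,K,P)(f)=(m,3m,4m)\}=\{\kappa^{-1/2}\varphi(\cdot-x_0)\,\omega:x_0\in\R^3,\ \omega\in\Sigma\}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{GN} is (A) applied to $|f|$. If $(M,K,P)(f)=(m,3m,4m)$, then equality holds in \eqref{GN} and $K(|f|)=K(f)$. Thus $|f|=\kappa^{-1/2}\varphi(\cdot-x_0)$, and $\omega=f/|f|$ takes values in $\Sigma$. It is constant because $|\nabla f|^2=|\nabla|f||^2+|f|^2|\nabla\omega|^2$. So the last two sets in \eqref{O} coincide. Their elements solve $\Delta Q-Q+g(Q)=0$, since $g(\omega)=\kappa\omega$ on $\Sigma$. Any nonzero solution satisfies the Pohozaev identities $K=3M$ and $P=4M$. Hence $I=M$ for it, and \eqref{GN} gives $M\ge m$.
\end{proof}

Thus $\cO$ is a closed manifold. It is a single orbit of the group generated by translations and by the unitary maps of $\C^2$ that preserve $F$. All our estimates near a ground state are therefore uniform over $\cO$.

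The local theory is a contraction in the norm on the left of \eqref{str}. As $g$ is a polynomial, the fixed point depends smoothly on the data. Consequently, for $f$ near $Q\in\cO$, the solution $u$ with data $f$ exists on $[-2,2]$, and the flow
\[
\Psi_t(f)=e^{-it}u(t)
\]
is a smooth function of $f$ with values in $C([-2,2];H)$. It fixes each point of $\cO$, and so
\begin{equation}\label{lip}
\|\Psi_t(f)-Q\|\lesssim\|f-Q\|\qquad\text{for }|t|\le2\text{ and }\|f-Q\|\text{ small}.
\end{equation}

Finally, let
\[
\cT=\{f\in H:M(f)=m,\ E(f)=m/2\},\qquad\mu(f)=3m-K(f),\qquad\delta=|\mu|.
\]
On $\cT$ we have
\begin{equation}\label{T}
P=4m-2\mu,\qquad2K-\tfrac32P=\mu.
\end{equation}
By \eqref{O}, a solution in $\cT$ for which $\mu$ vanishes at one time is a standing wave $e^{it}Q$ with $Q\in\cO$. Hence \emph{the sign of $\mu$ is constant along any solution in $\cT$}. For such a solution we write $\delta(t)=\delta(u(t))$.

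\section{The linearized equation}\label{sec:lin}

Fix $Q=\kappa^{-1/2}\varphi\,\omega$. By symmetry we may take $\omega=(1,0)$ if $\beta\le1$, and $\omega=(1,1)/\sqrt2$ if $\beta>1$. The derivative $\Psi_t'(Q)$ is the flow of
\[
i\partial_th=\mathcal Hh,\qquad\mathcal H=1-\Delta-\varphi^2\Gamma,\qquad\Gamma=\kappa^{-1}g'(\omega),
\]
and the Hessian of $I$ at $Q$ is $B(h,k)=\langle\mathcal Hh,k\rangle$. Let $\omega^\perp\in\R^2$ be a unit vector orthogonal to $\omega$. In the real basis $(\omega,i\omega,\omega^\perp,i\omega^\perp)$,
\[
\Gamma=\operatorname{diag}(3,1,\beta,\beta)\ \text{ if }\beta\le1,\qquad
\Gamma=\operatorname{diag}\Big(3,1,\frac{3-\beta}{1+\beta},1\Big)\ \text{ if }\beta>1.
\]
In each case the eigenspace of $1$ is the tangent space to $\Sigma$ at $\omega$, and the eigenvalues other than $3$ and $1$ are smaller than $1$. For $\gamma<1$, the operator $L_\gamma=L_1+(1-\gamma)\varphi^2$ has no kernel. By (B), therefore,
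\[
\cN:=\ker\mathcal H\ \text{ is the tangent space to $\cO$ at $Q$}.
\]
Put $\ell(h)=\langle\nabla Q,\nabla h\rangle$, so that $K(Q+h)=3m+2\ell(h)+K(h)$. Since $K$ is constant on $\cO$, $\ell$ vanishes on $\cN$.

\begin{lemma}\label{lem:coer}
For all $h\in H$, $\dist(h,\cN)^2\lesssim B(h,h)+\frac2m\ell(h)^2$.
\end{lemma}

\begin{proof}
With $s=M(f)/m$ and $k=K(f)/3m$, inequality \eqref{GN} gives
\[
I(f)/m\ge\tfrac32k+\tfrac12s-s^{1/2}k^{3/2}\ge\tfrac32k-\tfrac12k^3=1-\tfrac12(k+2)(k-1)^2.
\]
Take $f=Q+th$ and compare terms of order $t^2$. This gives $B(h,h)\ge-\frac4{3m}\ell(h)^2$. Hence the form $\tilde B=B+\frac2m\ell\otimes\ell$ is nonnegative, and $\tilde B(h,h)=0$ forces $\ell(h)=0$. By Cauchy--Schwarz it also forces $\tilde B(h,\cdot)=0$, so that $B(h,\cdot)=0$. Thus $\ker\tilde B=\cN$. As $\tilde B$ is a compact perturbation of the inner product of $H$, it is coercive on $\cN^\perp$.
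\end{proof}

The next lemma is the classical linear instability of $\varphi$ (see \cite{Gr}). We include a proof.

\begin{lemma}\label{lem:eig}
There are $e_0>0$ and nonzero real radial functions $y_1,y_2\in H^2$ such that $L_1y_2=e_0y_1$ and $L_3y_1=-e_0y_2$.
\end{lemma}

\begin{proof}
Let $X$ be the space of real radial $v\in H^1$ with $\langle v,\varphi\rangle=0$. By (B), and since its essential spectrum is $[1,\infty)$, $L_1$ has a bounded positive inverse on the $L^2$-orthogonal complement of $\varphi$. Put $n(v)=\langle L_1^{-1}v,v\rangle$. On the weakly closed set $\{v\in X:n(v)\le1\}$ we have $\|v\|_2^4\le\langle L_1v,v\rangle n(v)\le\|v\|_{H^1}^2$, and hence $\langle L_3v,v\rangle\ge\|v\|_{H^1}^2-C\|v\|_{H^1}$. Being weakly lower semicontinuous, $\langle L_3v,v\rangle$ attains its minimum on this set at some $y_1$.

The function $v=\frac32\varphi+x\cdot\nabla\varphi$ lies in $X$ and satisfies $L_3v=-2\varphi-\varphi^3$, so $\langle L_3v,v\rangle=-\frac34\|\varphi\|_4^4$. The minimum is therefore negative; call it $-e_0^2$. By homogeneity, $\langle L_3v,v\rangle+e_0^2n(v)\ge0$ on $X$, with equality at $y_1$. It follows that $L_3y_1+e_0^2L_1^{-1}y_1\in\R\varphi$, and we take $y_2=-L_3y_1/e_0$.
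\end{proof}

Let $S=\Psi_1'(Q)$ be the time-one map of the linearized equation. It is invertible and is the identity on $\cN$. Differentiating $I\circ\Psi_1=I$ twice at the critical point $Q$ shows that $S$ preserves $B$. For $Y_s=(y_1-iy_2)\omega$ and $Y_u=(y_1+iy_2)\omega$, Lemma \ref{lem:eig} gives
\begin{gather*}
SY_s=e^{-e_0}Y_s,\qquad SY_u=e^{e_0}Y_u,\\
B(Y_s,Y_s)=B(Y_u,Y_u)=0,\qquad B(Y_s,Y_u)=-2\langle L_1y_2,y_2\rangle<0.
\end{gather*}
In particular $Y_s\notin\cN$, so $\ell(Y_s)\ne0$ by Lemma \ref{lem:coer}. Changing the sign of $(y_1,y_2)$ if necessary, we have $\ell(Y_s)=\ell(Y_u)>0$. Define
\[
\pi(h)=B(h,Y_u)/B(Y_s,Y_u),\qquad\text{so that}\qquad\pi(Y_s)=1,\quad\pi\circ S=e^{-e_0}\pi.
\]

\begin{lemma}\label{lem:growth}
If $\pi(h)=0$, then $\|S^{-n}h\|\lesssim(1+n)\|h\|$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $h_n=S^{-n}h$, and choose $s_n$ so that $\ell(h_n-s_nY_u)=0$. Since $B(h_n,Y_u)=B(Y_u,Y_u)=0$, Lemma \ref{lem:coer} gives
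\[
\dist(h_n-s_nY_u,\cN)^2\lesssim B(h_n,h_n)=B(h,h)\lesssim\|h\|^2.
\]
So $h_n=r_n+\nu_n$, with $\|r_n\|\lesssim\|h\|$, $\nu_n\in\cN\oplus\R Y_u$ and $\nu_0=0$. The powers of $S^{-1}$ are uniformly bounded on this invariant subspace, and $\nu_{n+1}-S^{-1}\nu_n=S^{-1}r_n-r_{n+1}$ has norm $O(\|h\|)$. Hence $\|\nu_n\|\lesssim n\|h\|$.
\end{proof}

\section{Variational characterization of the ground states}\label{sec:var}

We show that on $\cT$ the gap $\delta$ controls both the distance to $\cO$ and the momentum density.

\begin{prop}\label{prop:dist}
For all $f\in\cT$, $\dist(f,\cO)\lesssim\delta(f)$.
\end{prop}

\begin{proof}
Suppose that $f_n\in\cT$ and $d_n:=\dist(f_n,\cO)>n\delta(f_n)$. As $d_n\lesssim1+\delta(f_n)^{1/2}$, we have $\delta(f_n)\to0$. Thus $K(f_n)\to3m$ and $P(f_n)\to4m$. By \eqref{cube} and Rellich's theorem, after translating and extracting a subsequence, $f_n\to f\ne0$ weakly in $H$ and almost everywhere. Put $s=M(f)/m$ and $k=K(f)/3m$, both in $(0,1]$. Integrating $|F(a+b)-F(a)-F(b)|\lesssim|a|^3|b|+|a||b|^3$ with $a=f$ and $b=f_n-f$ gives the Brezis--Lieb splitting \cite{BL} $P(f_n)=P(f)+P(f_n-f)+o(1)$. Then \eqref{GN} yields
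\[
1\le s^{1/2}k^{3/2}+(1-s)^{1/2}(1-k)^{3/2}.
\]
This forces $k=1$ and then $s=1$. So $f_n\to f$ strongly, $f\in\cO$, and $d_n\to0$.

For large $n$ the distance $d_n$ is attained, because $\varphi(\cdot-x_0)\rightharpoonup0$ as $|x_0|\to\infty$. By symmetry we may assume that it is attained at the $Q$ of Section \ref{sec:lin}. Then $h_n=f_n-Q$ is orthogonal to $\cN$ and has norm $d_n$. From $I(f_n)=I(Q)$ we get $B(h_n,h_n)=O(d_n^3)$, and from the expansion of $K$ we get $|\ell(h_n)|\lesssim\delta(f_n)+d_n^2$. Lemma \ref{lem:coer} now gives $d_n^2\lesssim\delta(f_n)^2+d_n^3=o(d_n^2)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mom}
For all $f\in\cT$, $\|p\|_1\lesssim\|q\|_2\lesssim\delta(f)$.
\end{lemma}

\begin{proof}
The first bound is Cauchy--Schwarz. By \eqref{dia}, \eqref{GN} and \eqref{T},
\[
\|q\|_2^2\le K(f)-K(|f|)\le3m-\mu-3m\Big(1-\frac\mu{2m}\Big)^{2/3}\lesssim\mu^2.\qedhere
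\]
\end{proof}

\section{Convergence without modulation}\label{sec:conv}

The following lemma takes the place of modulation theory.

\begin{lemma}\label{lem:conv}
Let $u$ be a solution in $\cT$ with $T^*=\infty$. Suppose that, for some $c>0$,
\begin{equation}\label{decay}
\int_t^\infty\delta(s)\,ds\lesssim e^{-ct},\qquad t\ge0.
\end{equation}
Then there is $Q\in\cO$ such that $\|u(t)-e^{it}Q\|\lesssim e^{-ct}$ for $t\ge0$.
\end{lemma}

\begin{proof}
Pick $t_n\in[n,n+1]$ with $\delta(t_n)\lesssim e^{-cn}$. Proposition \ref{prop:dist} provides $Q_n\in\cO$ with $\|e^{-it_n}u(t_n)-Q_n\|\lesssim e^{-cn}$. For large $n$, \eqref{lip} extends this to
\[
\|e^{-it}u(t)-Q_n\|\lesssim e^{-cn},\qquad|t-t_n|\le2.
\]
Taking $t=t_{n+1}$ gives $\|Q_{n+1}-Q_n\|\lesssim e^{-cn}$. So $Q_n$ converges to some $Q\in\cO$ at the rate $e^{-cn}$, and the lemma follows.
\end{proof}

\section{Construction of the special solutions}\label{sec:special}

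Fix $Q\in\cG$. For small $h$, write $\Psi_1(Q+h)=Q+Sh+G(h)$. As $\Psi_1$ is smooth,
\begin{equation}\label{G}
G(0)=0,\qquad\|G(h)-G(k)\|\lesssim(\|h\|+\|k\|)\|h-k\|.
\end{equation}
An \emph{orbit} is a sequence $\mathbf h=(h_n)_{n\ge0}$ in $H$ with $h_{n+1}=Sh_n+G(h_n)$. We put $\|\mathbf h\|_\sigma=\sup_n\sigma^{-n}\|h_n\|$.

\begin{lemma}\label{lem:LP}
For each $\sigma\in(e^{-e_0},1)$ there is $r>0$ with the following properties.
\begin{itemize}
\item[(a)] An orbit with $\|\mathbf h\|_\sigma\le r$ is determined by the number $\pi(h_0)$.
\item[(b)] For every small $a\in\R$ there is a radial orbit with $\|\mathbf h\|_\sigma\lesssim|a|$ and $h_0=aY_s+O(a^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $a\in\R$ and $\|\mathbf k\|_\sigma<\infty$, the linear problem $h_{n+1}=Sh_n+k_n$, $\pi(h_0)=a$, has the solution $\mathbf h=\Lambda(a,\mathbf k)$ defined by
\begin{equation}\label{LP}
h_n=\Big(ae^{-e_0n}+\sum_{j<n}e^{-e_0(n-1-j)}\pi(k_j)\Big)Y_s-\sum_{j\ge n}S^{n-1-j}\big(k_j-\pi(k_j)Y_s\big).
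\end{equation}
By Lemma \ref{lem:growth}, $\|\mathbf h\|_\sigma\lesssim|a|+\|\mathbf k\|_\sigma$. There is no other solution of finite norm. Indeed, the difference $\mathbf d$ of two such solutions has $\pi(d_n)=0$, and so $\|d_0\|=\|S^{-n}d_n\|\lesssim(1+n)\sigma^n\to0$.

Hence the orbits with $\|\mathbf h\|_\sigma\le r$ and $\pi(h_0)=a$ are the fixed points of $\mathbf h\mapsto\Lambda(a,G(\mathbf h))$ in that ball. By \eqref{G} this map has Lipschitz constant $O(r)$ there, which proves (a) for small $r$. If $|a|\ll r$, it maps the ball into itself, and it preserves radial sequences. Its fixed point satisfies $\|\mathbf h\|_\sigma\lesssim|a|$ and $\|G(\mathbf h)\|_\sigma\lesssim a^2$, which proves (b).
\end{proof}

Fix $\sigma$ with $\sigma^2<e^{-e_0}<\sigma$ and a small $a_0>0$. Let $Q^\pm$ be the solution of \eqref{nls} with data $Q+h_0$, where $\mathbf h$ is the orbit in (b) for $a=\pm a_0$.

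\begin{prop}\label{prop:exist}
The solutions $Q^\pm$ are radial and satisfy Theorem \ref{thm:special}\,{\rm(i)}. Throughout their lifespans, $K(Q^-(t))<3m<K(Q^+(t))$.
\end{prop}

\begin{proof}
We have $e^{-in}Q^\pm(n)=Q+h_n$ for all $n\ge0$. Since $\|G(h_n)\|\lesssim\sigma^{2n}$, formula \eqref{LP} gives $\|h_n\|\lesssim e^{-e_0n}$, and \eqref{lip} extends this bound to all $t\ge0$. The conservation laws then show that $Q^\pm(t)\in\cT$. Finally, $K(Q^\pm(0))=3m\pm2a_0\ell(Y_s)+O(a_0^2)$ with $\ell(Y_s)>0$, and the sign of $\mu$ is constant in time.
\end{proof}

\section{Behavior of solutions at the threshold}\label{sec:virial}

We now prove \eqref{decay} for the threshold solutions that neither blow up nor scatter forward in time. The local conservation laws of \eqref{nls} are
\[
\partial_t\rho=-2\dv p,\qquad\partial_tp_j=-2\partial_k\Re(\partial_j\bar u\cdot\partial_ku)+\tfrac12\partial_j\Delta\rho+\tfrac12\partial_jF(u).
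\]
For a vector field $b\in W^{3,\infty}(\R^3;\R^3)$ they give the virial identity $\frac d{dt}\int b\cdot p=D_b(u)$, where
\[
D_b(f)=\int2\,\partial_kb_j\Re(\partial_j\bar f\cdot\partial_kf)-\tfrac12(\Delta\dv b)|f|^2-\tfrac12(\dv b)F(f).
\]
It also holds for $b(x)=x$ when $|x|u_0\in L^2$ \cite[Section 6.5]{Caz}. By \eqref{T}, $D_x=\mu$ on $\cT$. Also $D_b=0$ on $\cO$, because $p$ vanishes for the corresponding standing waves.

Let $f\in\cT$ with $\delta=\delta(f)\le1$. By Proposition \ref{prop:dist} we can write $f=Q+h$, with $Q=\kappa^{-1/2}\varphi(\cdot-x_0)\omega\in\cO$ and $\|h\|\lesssim\delta$. We call $x_0$ a \emph{center} of $f$. Put $\theta(R)=\|\varphi\|_{H^1(|x|>R)}$.

\begin{lemma}\label{lem:local}
Let $f$ be as above and $R\ge0$. Suppose that $b$ is bounded, $\|\nabla b\|_{W^{2,\infty}}\lesssim1$, and $\nabla b=\Id$ on $\{|x-x_0|<R\}$. Then
\[
|D_b(f)-\mu(f)|\lesssim(\theta(R)+\delta)\,\delta.
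\]
\end{lemma}

\begin{proof}
We have $D_b(f)-\mu(f)=D_{b-x}(Q+h)-D_{b-x}(Q)$. The integrand vanishes for $|x-x_0|<R$. Elsewhere it is bounded by a constant times $|\nabla Q||\nabla h|+|Q||h|+|\nabla h|^2+|h|^2+|h|^4$.
\end{proof}

From now on, $\chi$ is a fixed smooth, radial, nonincreasing function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\subsection{High kinetic energy}

\begin{prop}\label{prop:high}
Let $u_0\in\cT$ with $K(u_0)>3m$, and suppose that $u_0$ is radial or $|x|u_0\in L^2$. If $T^*=\infty$, then \eqref{decay} holds and $T_*<\infty$.
\end{prop}

\begin{proof}
Here $\mu=-\delta<0$. We first find $a$ and $b$ such that
\begin{equation}\label{ab}
\nabla a=2b,\qquad|b|^2\le a,\qquad D_b(u(t))\le-\tfrac12\delta(t)\quad\text{for all }t.
\end{equation}
If $|x|u_0\in L^2$, take $a=|x|^2$ and $b=x$. If $u_0$ is radial, take $b=x\chi(x/R)$ and $a=2\int_0^{|x|}r\chi(r/R)\,dr$ with $R\ge1$. Only the last condition needs proof. Let $f=u(t)$, and recall the radial estimate $|x|^2|f(x)|^2\lesssim\|f\|_2\|\nabla f\|_2$ of Strauss \cite{St}.

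If $\delta$ is small, then $f$ has mass $\gtrsim1$ in the unit ball around its center, so the radial estimate gives $|x_0|\lesssim1$. By Lemma \ref{lem:local}, there is $\delta_0>0$ such that $D_b(f)\le-\delta/2$ whenever $\delta\le\delta_0$ and $R$ is large. For $\delta\ge\delta_0$, we use that $f$ is radial and $\partial_r(r\chi(r/R))\le1$ to get
\[
D_b(f)\le-\delta+C\int_{|x|>R}\big(R^{-2}|f|^2+|f|^4\big)\le-\delta+CR^{-2}\big(1+(3m+\delta)^{1/2}\big).
\]
This is at most $-\delta/2$ for large $R$, and \eqref{ab} is proved.

The function $V(t)=\int a\rho$ is positive, with $V'=4\int b\cdot p$ and $V''\le-2\delta<0$. A positive strictly concave function cannot be defined on all of $\R$, so $T_*<\infty$. On $[0,\infty)$ we must have $V'>0$, and hence $\int_t^\infty\delta\le V'(t)/2$. By Lemma \ref{lem:mom},
\[
V'\le4\sqrt V\,\|q\|_2\lesssim\sqrt V\,\delta.
\]
As $\delta$ is integrable, $\sqrt V$ is bounded. Therefore $V'\lesssim\delta\le-V''/2$, so $V'$ decays exponentially and \eqref{decay} follows.
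\end{proof}

\subsection{Low kinetic energy}

We begin with a scattering criterion, which involves no variational information.

\begin{lemma}\label{lem:scat}
Let $u$ be a solution which is bounded in $H$ on $[0,\infty)$. If $\|u(t_n)\|_4\to0$ along some sequence $t_n\to\infty$, then $u$ scatters forward.
\end{lemma}

\begin{proof}
Let $\tau>0$. For $0\le t-s\le\tau$, Duhamel's formula and the $L^{4/3}\to L^4$ dispersive estimate give
\begin{equation}\label{recent}
\|u(t)\|_4\le\|e^{i(t-s)\Delta}u(s)\|_4+C\tau^{1/4}\sup_{[s,t]}\|u\|_4^3.
\end{equation}
We estimate the linear term for two choices of $s$. First, for $t\ge\tau$,
\[
e^{i\tau\Delta}u(t-\tau)-e^{it\Delta}u_0=i\int_0^{t-\tau}e^{i(t-s)\Delta}g(u(s))\,ds.
\]
The left side is bounded in $L^2$. The right side is $O(\tau^{-1/2})$ in $L^\infty$, since $g(u)$ is bounded in $L^1$. Free waves with data in $H$ tend to zero in $L^4$, so
\begin{equation}\label{past}
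\|e^{i\tau\Delta}u(t-\tau)\|_4\le C\tau^{-1/4}+o(1)\qquad\text{as }t\to\infty.
\end{equation}
Second, let $\zeta_r$ be a mollifier at scale $r\le1$. Splitting $u(t_n)$ into $\zeta_r*u(t_n)$ and a remainder, and using $H^{3/4}\subset L^4$, we get $\|e^{is\Delta}u(t_n)\|_4\le\|e^{is\Delta}\zeta_r\|_1\|u(t_n)\|_4+Cr^{1/4}$. Hence, for fixed $\tau$,
\begin{equation}\label{start}
\sup_{0\le s\le\tau}\|e^{is\Delta}u(t_n)\|_4\to0\qquad\text{as }n\to\infty.
\end{equation}

Given a small $\varepsilon>0$, define $\tau$ by $C\tau^{-1/4}=\varepsilon/4$. By \eqref{past} and \eqref{start}, we can fix $n$ so that the linear term in \eqref{recent} is at most $\varepsilon/2$ for all $t\ge t_n$, when $s=\max\{t_n,t-\tau\}$. At a first time $t>t_n$ with $\|u(t)\|_4=\varepsilon$, \eqref{recent} would give $\varepsilon\le\varepsilon/2+4C^2\varepsilon^2$, which is false. So $\|u(t)\|_4<\varepsilon$ for all $t\ge t_n$.

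For these times, $\|g(u)\|_{W^{1,4/3}}\lesssim\|u\|_4^2\|u\|_{W^{1,4}}\lesssim\varepsilon^{4/3}\|u\|_{W^{1,4}}^{5/3}$. By \eqref{str}, the norm $X(T)$ of $u$ in $L^{8/3}([t_n,T];W^{1,4})$ satisfies $X\lesssim1+\varepsilon^{4/3}X^{5/3}$. Since $X$ is continuous and $X(t_n)=0$, it stays bounded if $\varepsilon$ is small. Thus $g(u)\in L^{8/5}([t_n,\infty);W^{1,4/3})$, and \eqref{str} shows that $e^{-it\Delta}u(t)$ is Cauchy in $H$ as $t\to\infty$.
\end{proof}

We now define the two-particle functional. For an integer $N\ge1$, let
\[
\chi_k(x)=\chi(2^{-k}x),\qquad\psi=\frac1N\sum_{k=N+1}^{2N}\chi_k^2,\qquad A(x)=x\psi(x).
\]
The field $A$ is smooth and compactly supported, and $A(x)=x$ for $|x|\le2^{N+1}$. The annuli $\{2^k<|x|<2^{k+1}\}$ on which the $\chi_k$ vary are disjoint, so
\begin{equation}\label{A}
|\nabla A-\psi\,\Id|+|\nabla^2A|+|\nabla^3A|\lesssim\frac1N,\qquad\psi\le\frac1N\sum_k\chi_k^4+\frac1N.
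\end{equation}
Set
\[
Z(f)=\iint A(x-y)\cdot p(x)\,\rho(y)\,dx\,dy.
\]
The virial identity and $\partial_t\rho=-2\dv p$ show that $\frac d{dt}Z(u)=W(u)$ along solutions, where
\begin{equation}\label{W}
W(f)=\int D_{A(\cdot-y)}(f)\,\rho(y)\,dy-2\iint\partial_kA_j(x-y)\,p_j(x)\,p_k(y)\,dx\,dy.
\end{equation}
The following inequality is the heart of the proof. It concerns a single function $f$, and no dynamics enters.

\begin{prop}\label{prop:key}
For every $\eta>0$ there are $N$ and $c>0$ such that
\[
W(f)\ge c\,\delta(f)\qquad\text{for all }f\in\cT\text{ with }K(f)<3m\text{ and }\|f\|_4\ge\eta.
\]
\end{prop}

\begin{proof}
These $f$ form a bounded subset of $H$, on which $\mu=\delta\le3m$. All implicit constants below are independent of $f$, $N$ and $\eta$.

\emph{Step 1: small $\delta$.} Let $\delta\le1$, let $x_0$ be a center of $f$, and put $R=2^N$. If $|y-x_0|\le R$, Lemma \ref{lem:local} gives $D_{A(\cdot-y)}(f)=\delta+O((\theta(R)+\delta)\delta)$. For the other $y$, the same lemma with radius $0$ gives $D_{A(\cdot-y)}(f)=O(\delta)$, and these $y$ carry mass $\int_{|y-x_0|>R}\rho\lesssim\theta(R)^2+\delta^2$. The last term of \eqref{W} is $O(\delta^2)$ by Lemma \ref{lem:mom}. Therefore
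\[
W(f)=m\delta+O\big((\theta(2^N)+\delta)\,\delta\big).
\]
So there are $\delta_0\in(0,3m)$ and $N_0$ such that $W(f)\ge m\delta/2$ whenever $\delta\le\delta_0$ and $N\ge N_0$.

\emph{Step 2: $\delta\ge\delta_0$.} By the first bound in \eqref{A},
\[
W(f)=\iint\psi(x-y)\Big[\big(2|\nabla f|^2-\tfrac32F(f)\big)(x)\,\rho(y)-2p(x)\cdot p(y)\Big]dx\,dy+O(1/N).
\]
Since $p=|f|q$, we have $2p(x)\cdot p(y)\le|q(x)|^2\rho(y)+|q(y)|^2\rho(x)$. As $\psi$ is even and nonnegative, \eqref{dia} absorbs the momentum term. With $w=|f|$, this leaves
\[
W(f)\ge\iint\psi(x-y)\big(2|\nabla w|^2-\tfrac32\kappa w^4\big)(x)\,\rho(y)\,dx\,dy-C/N.
\]
Let $w_{k,y}=\chi_k(\cdot-y)w$. Then $K(w_{k,y})=\int\chi_k(x-y)^2|\nabla w|^2\,dx+O(2^{-N})$, and the second bound in \eqref{A} gives
\begin{equation}\label{avg}
W(f)\ge\frac1N\sum_k\int\Big(2K(w_{k,y})-\tfrac32\kappa\|w_{k,y}\|_4^4\Big)\rho(y)\,dy-C/N.
\end{equation}
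For large $N$, each $v=w_{k,y}$ has $M(v)\le m$ and $K(v)\le K(f)+O(2^{-N})\le3m-\delta_0/2$. By \eqref{GN} and Sobolev's inequality,
\[
2K(v)-\tfrac32\kappa\|v\|_4^4\ge2K(v)\Big(1-\sqrt{K(v)/3m}\Big)\gtrsim\|v\|_6^2.
\]
In particular the integrand in \eqref{avg} is nonnegative. By \eqref{cube}, some unit cube $\Omega$ has $\int_\Omega\rho\gtrsim\eta^8$. For $y\in\Omega$ we have $w_{k,y}=w$ on $\Omega$, and so $\|w_{k,y}\|_6^2\ge\int_\Omega\rho$. Keeping only these $y$ in \eqref{avg}, we obtain
\[
W(f)\ge c_1\eta^{16}-C/N
\]
with $c_1>0$ independent of $N$. Fix $N\ge N_0$ so large that the right side is positive. Since $\delta\le3m$, the proof is complete.
\end{proof}

\begin{prop}\label{prop:low}
Let $u_0\in\cT$ with $K(u_0)<3m$. Then $u$ is global. If $u$ does not scatter forward, then \eqref{decay} holds and $u$ scatters backward.
\end{prop}

\begin{proof}
We have $K(u(t))<3m$ for all $t$, so $u$ is bounded in $H$ and global. If it does not scatter forward, then $\eta=\inf_{t\ge0}\|u(t)\|_4$ is positive, by Lemma \ref{lem:scat} and continuity. Take $N$ from Proposition \ref{prop:key} and write $Z(t)=Z(u(t))$. By Lemma \ref{lem:mom}, $|Z|\le m\|A\|_\infty\|p\|_1\lesssim\delta$. Thus $Z$ is bounded, and for $t\ge0$,
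\begin{equation}\label{ode}
Z'\ge c\,\delta\ge c'|Z|.
\end{equation}
A positive value of $Z$ would grow exponentially, so $Z\le0$. Then \eqref{ode} gives
\[
c\int_t^\infty\delta\le-Z(t)\le-Z(0)e^{-c't},
\]
which is \eqref{decay}.

If $u$ did not scatter backward either, then $\inf_{t\in\R}\|u(t)\|_4>0$, and \eqref{ode} would hold on all of $\R$ for a suitable $N$. A negative value of $Z$ would then grow exponentially backward in time. Hence $Z\equiv0$, contradicting $Z'\ge c\delta>0$.
\end{proof}

\section{Exponentially convergent solutions and proof of the theorems}\label{sec:end}

It remains to identify the solutions produced by Lemma \ref{lem:conv}.

\begin{prop}\label{prop:uniq}
Let $Q\in\cG$, and let $u$ be a solution with $\|u(t)-e^{it}Q\|\lesssim e^{-ct}$ for $t\ge0$, where $c>0$. Then $u=e^{it}Q$, or $u(t)=e^{i\tau}Q^\pm(t-\tau)$ for some $\tau\in\R$ and one of the signs.
\end{prop}

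\begin{proof}
Choose $\sigma<1$ larger than $e^{-c}$ and $e^{-e_0}$, and take $r$ from Lemma \ref{lem:LP}. For each of the solutions $v\in\{u,Q^+,Q^-,e^{it}Q\}$, put $h_v(t)=e^{-it}v(t)-Q$. There is $t_0$ such that, for all $t\ge t_0$, the sequence $(h_v(t+n))_{n\ge0}$ is an orbit of norm at most $r$. By Lemma \ref{lem:LP}(a), for any two of these solutions and any $t,s\ge t_0$,
\begin{equation}\label{inj}
\pi(h_v(t))=\pi(h_{\tilde v}(s))\quad\Longrightarrow\quad e^{-it}v(t)=e^{-is}\tilde v(s).
\end{equation}
The sets $J^\pm=\{\pi(h_{Q^\pm}(s)):s\ge t_0\}$ are intervals with $0$ in their closures. Since $K(Q^-(s))<K(Q)<K(Q^+(s'))$ for all $s,s'\ge t_0$, \eqref{inj} shows that $J^+$, $J^-$ and $\{0\}$ are pairwise disjoint. Their union is therefore a neighborhood of $0$, and it contains $\pi(h_u(t))$ for large $t$. The claim follows from \eqref{inj} and uniqueness for the Cauchy problem.
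\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Proposition \ref{prop:exist} gives (i) and the inequalities for $K$. As $Q^+$ is radial and exists for all $t\ge0$, it blows up in finite negative time by Proposition \ref{prop:high}. The solution $Q^-$ does not scatter forward, because $\|Q^-(t)\|_4\to\|Q\|_4>0$. By Proposition \ref{prop:low}, it is global and scatters backward.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
After scaling, $M(u_0)=m$. Then $u_0\in\cT$ and $\mathcal{MK}(u_0)=K(u_0)/3m$. Case (ii) follows from \eqref{O} and \eqref{T}. In case (i), $u$ is global by Proposition \ref{prop:low}; suppose that it fails to scatter in some direction. In case (iii), suppose that $u$ exists for all times in some direction. After time reversal, we may assume that this direction is forward.

Proposition \ref{prop:low} or Proposition \ref{prop:high} now gives \eqref{decay}. By Lemma \ref{lem:conv}, $u(t)-e^{it}Q$ decays exponentially in $H$ for some $Q\in\cO$. After a translation and a phase rotation of each component, $Q\in\cG$. Proposition \ref{prop:uniq} and the sign of $K(u_0)-3m$ then identify $u$, up to a time translation and a phase, as $Q^-$ in case (i) and as $Q^+$ in case (iii).
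\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} G. P. Agrawal, \emph{Nonlinear fiber optics}, Academic Press, 1995.

\bibitem{Ba} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 139--170.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CFR} L. Campos, L. G. Farah and S. Roudenko, \emph{Threshold solutions for the nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. \textbf{38} (2022), 1637--1708.

\bibitem{CP} L. Campos and A. Pastor, \emph{Threshold solutions for cubic Schr\"odinger systems}, arXiv:2210.07369.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics, vol. 10, Amer. Math. Soc., 2003.

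\bibitem{CW} M. Chen and H. Wang, \emph{Dynamics of subcritical threshold solutions for the three-dimensional energy-critical NLS}, arXiv:2611.09185.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

\bibitem{Co} S. Correia, \emph{Characterization of ground-states for a system of $M$ coupled semilinear Schr\"odinger equations and applications}, J. Differential Equations \textbf{260} (2016), 3302--3326.

\bibitem{DoMu} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. \textbf{25} (2018), 1805--1825.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. \textbf{18} (2009), 1787--1840.

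\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Threshold solutions for the focusing 3d cubic Schr\"odinger equation}, Rev. Mat. Iberoam. \textbf{26} (2010), 1--56.

\bibitem{FP} L. G. Farah and A. Pastor, \emph{Scattering for a 3D coupled nonlinear Schr\"odinger system}, J. Math. Phys. \textbf{58} (2017), 071502.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. \textbf{64} (1985), 363--401.

\bibitem{Gr} M. Grillakis, \emph{Analysis of the linearization around a critical point of an infinite-dimensional Hamiltonian system}, Comm. Pure Appl. Math. \textbf{43} (1990), 299--333.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{MT} S. Masaki and R. Tsukuda, \emph{Scattering below ground states for a class of systems of nonlinear Schr\"odinger equations}, arXiv:2303.12351.

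\bibitem{Pa} A. Pastor, \emph{Weak concentration and wave operator for a 3D coupled nonlinear Schr\"odinger system}, J. Math. Phys. \textbf{56} (2015), 021507.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem{St} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{SZ1} Q. Su and Z. Zhao, \emph{Dynamics of subcritical threshold solutions for energy-critical NLS}, arXiv:1811.07239.

\bibitem{SZ2} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{We1} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\bibitem{We2} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

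\bibitem{YZZ} K. Yang, C. Zeng and X. Zhang, \emph{Dynamics of threshold solutions for energy critical NLS with inverse square potential}, arXiv:2006.04321.

\end{thebibliography}
\end{document}
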